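\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ns}{N_{\mathrm s}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ic}{\mathrm{ic}}

\title[An Oseledets Theorem for implicit cocycles]{An Oseledets Theorem for implicit and multivalued cocycles on Banach spaces}
\author{Claude}
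\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semi-invertible Oseledets theorem of Froyland, Lloyd and Quas splits a Banach space according to the growth rates of a quasi-compact cocycle $u_{n+1}=\cL_{\sigma^n\omega}u_n$. It does not need $u_{n+1}$ to determine $u_n$, but, like its later extensions, it needs $u_n$ to determine $u_{n+1}$. We remove this requirement. We treat stationary linear equations in Banach spaces whose initial value problem may have no solution, or many, in either direction of time. Under a compactness condition and a closed range condition, the solutions split into finite-dimensional Oseledets spaces and a singular part spanned by localized solutions. No integrability is assumed. We also give necessary and sufficient conditions for a splitting with no singular part and with a tempered dichotomy in every spectral gap. The results contain the theorems of Froyland--Lloyd--Quas and Gonz\'alez-Tokman--Quas. They also apply to ergodic Schr\"odinger equations on cylinders, where the Cauchy problem is ill-posed in both directions.
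\end{abstract}

\maketitle

\section{Introduction}

A multiplicative ergodic theorem classifies by growth rate the solutions of a linear recursion driven by a measure-preserving map $\sigma$. We take $\sigma$ to be invertible. One can then distinguish three cases, according to the directions of time in which the recursion can be solved.

\begin{description}
\item[Invertible case] The recursion is $u_{n+1}=\cL_{\sigma^n\omega}u_n$, where the operators $\cL_\omega$ on the Banach space $X$ are invertible, or at least injective. One obtains an equivariant splitting of $X$.
\item[Semi-invertible case] The $\cL_\omega$ are arbitrary bounded operators, so a vector has exactly one future but may have many pasts or none. Froyland, Lloyd and Quas \cite{FLQ1,FLQ2} showed that the splitting survives.
\item[Implicit case] The pair $(u_n,u_{n+1})$ is only required to lie in a closed subspace $\cL_{\sigma^n\omega}$ of $X\times X$. A vector may now also have many futures or none.
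\end{description}

This paper treats the implicit case. There is then no product of operators to which the subadditive ergodic theorem can be applied. The exponents may be unbounded above as well as below, and there may be solutions which decay in both directions of time. Our proofs allow each equation to involve all of the $u_m$, so we work in that generality.

\subsection{Set-up}

Let $\Omega$ be a Borel subset of a Polish space, $\PP$ a Borel probability on it, and $\sigma$ an ergodic $\PP$-preserving Borel bijection. Invariant null sets are discarded without comment. Let $X,Y$ be real Banach spaces and let $A_j\colon\Omega\to L(X,Y)$, $j\in\Z$. We assume one of the two usual measurability conditions.
\begin{itemize}
\item[(M1)] Each $A_j$ is \emph{$\PP$-continuous}: $\Omega$ is a countable union of Borel sets on each of which $A_j$ is norm continuous.
\item[(M2)] $X$ and $Y$ are separable and each $A_j$ is strongly measurable.
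\end{itemize}
We study the equation $H_\omega u=0$ for sequences $u\in X^\Z$, where
\[
(H_\omega u)_n=\sum_{m\in\Z}H_\omega(n,m)u_m,\qquad H_\omega(n,m)=A_{n-m}(\sigma^m\omega).
\]
The equation has \emph{first order} if $A_j=0$ for $j\ne0,1$. Its solutions are then the orbits of the linear relations
\[
\cL_\omega=\{(x,x'):A_0(\sigma\omega)x'+A_1(\omega)x=0\}.
\]
A cocycle of operators is the case $A_0=\Id$, $A_1=-\cL$.

For $p,q\in\R$, let $w_{p,q}(n)=e^{pn}$ for $n\le0$ and $w_{p,q}(n)=e^{qn}$ for $n\ge0$. Let $W_{p,q}$ be the Banach space of sequences, in $X$ or in $Y$ according to context, with
\[
\|u\|_{p,q}=\sum_{n\in\Z}\|u_n\|/w_{p,q}(n)<\infty .
\]
We write $W_r$ and $\|\cdot\|_r$ when $p=q=r$. For an open interval $J$, possibly unbounded, put $\cE_J=\bigcup_{p,q\in J}W_{p,q}$.

\begin{definition}
A matrix of operators $M=(M(n,m))_{n,m\in\Z}$ is \emph{tempered on $J$} if
\[
|M|_{\lambda,\epsilon}:=\sup_{n,m}\|M(n,m)\|e^{-\lambda(n-m)-\epsilon|m|}<\infty
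\quad\text{for all }\lambda\in J,\ \epsilon>0 .
\]
We call $H$ a \emph{random linear system on} an open interval $I$ if almost every $H_\omega$ is tempered on $I$.
\end{definition}

In the first order case this says only that $\log^+\|A_j(\sigma^m\omega)\|=o(m)$, which is weaker than integrability of $\log^+\|A_j\|$.

By a \emph{solution} we mean an element of $N(\omega)=\{u\in\cE_I:H_\omega u=0\}$. A solution is \emph{localized} if it lies in $W_{p,q}$ for some $p>q$ in $I$. Equivalently, $e^{-rn}u_n$ decays exponentially in both directions for some $r\in I$. The \emph{singular part} $\Ns(\omega)$ is the linear span of the localized solutions. The shift is denoted by $(Su)_n=u_{n+1}$.

\begin{definition}\label{def:split}
An \emph{Oseledets splitting} for $H$ consists of a set $\Lambda\subset I$ with no accumulation point in $I$, and non-zero finite-dimensional spaces $E_\lambda(\omega)$, $\lambda\in\Lambda$, with measurable bases, such that almost surely:
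\begin{enumerate}
\item $N(\omega)=\Ns(\omega)\oplus\bigoplus_{\lambda\in\Lambda}E_\lambda(\omega)$ as an algebraic direct sum, and a solution in $W_{p,q}$ has no component in $E_\lambda(\omega)$ unless $p\le\lambda\le q$;
\item $SE_\lambda(\omega)=E_\lambda(\sigma\omega)$;
\item $\lim_{n\to\pm\infty}\frac1n\log\|S^nu\|_{p,q}=\lambda$ if $u\in E_\lambda(\omega)\setminus\{0\}$ and $p<\lambda<q$.
\end{enumerate}
Here $p,q$ range over $I$. The splitting is \emph{regular} if in addition
\begin{enumerate}\setcounter{enumi}{3}
\item $\Ns(\omega)=\{0\}$, and for each component $J$ of $I\setminus\Lambda$ the map $H_\omega\colon\cE_J\to\cE_J$ has an inverse, given by a matrix $G^J_\omega$ that is tempered on $J$.
\end{enumerate}
\end{definition}

The Green's function $G^J_\omega$ expresses a tempered exponential dichotomy when there is no evolution operator. For first order systems, (3) holds with $\|u_n\|$ in place of $\|S^nu\|_{p,q}$, and a regular splitting gives a splitting of $X$ itself (Section \ref{sec:rel}).

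\subsection{Multiplicative Ergodic Theorems}

For a cocycle of operators write $\cL^{(n)}_\omega=\cL_{\sigma^{n-1}\omega}\cdots\cL_\omega$. In the invertible case put also $\cL^{(-n)}_\omega=(\cL^{(n)}_{\sigma^{-n}\omega})^{-1}$.

\begin{theorem}[Oseledets \cite{Os}]\label{thm:Os}
Let $\cL\colon\Omega\to GL_d(\R)$ be measurable, with $\log^+\|\cL^{\pm1}\|$ integrable. Then $\R^d$ is almost surely a direct sum of measurable equivariant subspaces, indexed by distinct constants $\lambda$, whose non-zero vectors satisfy $\frac1n\log\|\cL^{(n)}_\omega x\|\to\lambda$ as $n\to\pm\infty$.
\end{theorem}

Infinite-dimensional versions are due to Ruelle \cite{Ru}, Ma\~n\'e \cite{Ma}, Thieullen \cite{Th}, and Lian and Lu \cite{LL}. For a bounded set $B$, let $\chi(B)$ be the infimum of those $t$ for which finitely many balls of radius $t$ cover $B$. Let $\|T\|_\ic$ be $\chi$ of the image of the unit ball under $T$. Let $\lambda^*$ and $\kappa^*$ be the almost sure limits of $\frac1n\log\|\cL^{(n)}_\omega\|$ and $\frac1n\log\|\cL^{(n)}_\omega\|_\ic$.

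\begin{theorem}[Froyland, Lloyd and Quas \cite{FLQ2}; Gonz\'alez-Tokman and Quas \cite{GTQ}]\label{thm:FLQ}
Let $\cL\colon\Omega\to L(X,X)$ satisfy \textup{(M1)}, with $\sigma$ a homeomorphism, or \textup{(M2)}. Suppose that $\log^+\|\cL\|$ is integrable and $\kappa^*<\lambda^*$. For each $\mu>\kappa^*$ there is a unique measurable equivariant splitting of $X$ into finitely many finite-dimensional spaces, whose non-zero vectors grow at distinct exact rates $\lambda\ge\mu$, and the closed space of vectors growing at rate less than $\mu$. Under \textup{(M1)} it is $\PP$-continuous.
\end{theorem}

Subsequent work has given new proofs \cite{Bl,Lee}, allowed fields of Banach spaces \cite{GVR}, and, in the recent paper of Zaidan \cite{Za}, weakened the measurability required on non-separable spaces. All of it concerns forward iteration of operators. We keep the measurability hypotheses of Theorem \ref{thm:FLQ} and remove that restriction.

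The closest results we know of for equations without a forward evolution are the following. Du, Duy and Viet \cite{DDV} study Lyapunov exponents of implicit matrix equations of index one. For infinite-range quasiperiodic operators, Ge, Jitomirskaya, You and Zhou \cite{GJYZ} obtain exponents as limits of finite-range ones; see also the work of Li, Wang, You and Zhou \cite{LWYZ} on long-range operators. Exponential dichotomies for ill-posed equations are studied in \cite{PSS,Ch}. With constant or periodic coefficients, the models for our statement are the analytic Fredholm theorem, Floquet theory for elliptic equations \cite{Ku}, and Willems' decomposition of a linear behaviour into controllable and autonomous parts \cite{PW}.

Our hypotheses involve two fixed rates $\alpha<\beta$ in $I$. Each is required for almost every $\omega$.
\begin{itemize}
\item[(C)] \emph{Compactness.} If $p,q\in I$, $(u^i)$ is bounded in $W_{p,q}$, and $H_\omega u^i$ converges coordinatewise, then a subsequence of $(u^i)$ converges coordinatewise.
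\item[(R)] \emph{Closed range.} There is $C(\omega)<\infty$ such that each $f\in W_{\beta,\alpha}\cap H_\omega\cE_I$ equals $H_\omega u$ for some $u$ with $\|u\|_{\alpha,\beta}\le C(\omega)\|f\|_{\beta,\alpha}$.
\item[(E)] \emph{Existence.} $W_{\beta,\alpha}\subset H_\omega W_{\alpha,\beta}$.
\item[(U)] \emph{Uniqueness.} $N(\omega)\cap W_{\beta,\alpha}=\{0\}$.
\end{itemize}
For example, let $\alpha=-\beta$. Then (E) says that data decaying like $e^{-\beta|n|}$ admit a preimage growing at most like $e^{\beta|n|}$, and $\beta$ may be as large as $I$ permits. By the open mapping theorem, (E) implies (R). Condition (C) is automatic when $\dim X<\infty$. None of the conditions asks for any uniformity or integrability in $\omega$.

\begin{maintheorem*}
Let $H$ be a random linear system on $I$.
\begin{itemize}
\item[(A)] If \textup{(C)} and \textup{(R)} hold, then $H$ has an Oseledets splitting. Moreover, for any $\mu<\nu$ in $I$, a solution belongs to $\Ns(\omega)$ if and only if it is the limit, in some $W_{p,q}$ with $p,q\in I$, of solutions lying in $W_{\nu,\mu}$.
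\item[(B)] $H$ has a regular Oseledets splitting if and only if \textup{(C)}, \textup{(E)} and \textup{(U)} hold for some $\alpha<\beta$ in $I$. The splitting is then unique. The entries of $G^J$ are $\PP$-continuous under \textup{(M1)} and strongly measurable under \textup{(M2)}.
\end{itemize}
\end{maintheorem*}

Theorem \ref{thm:FLQ} follows from (B) with $A_0=\Id$ and $I=(\kappa^*,\infty)$. Part (A) covers underdetermined and overdetermined systems, which need not be invertible at any rate.

\subsection{Overview}

Section \ref{sec:seq} collects facts about weighted sequence spaces, and Section \ref{sec:main} proves the Main Theorem. The proof studies the obstruction to solving $H_\omega u=f$ with $u$ and $f$ both decaying. The main step shows that the obstructions form a finite-dimensional space. The shift acts invertibly on this space, so Theorem \ref{thm:Os} applies, and we lift the resulting splitting to solutions. Section \ref{sec:apps} gives applications to cocycles of relations and operators, and to Schr\"odinger equations on cylinders.

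\section{Weighted sequence spaces}\label{sec:seq}

We have $H_{\sigma\omega}S=SH_\omega$ and, for $k\in\Z$,
\begin{equation}\label{eq:shift}
\|S^ku\|_{p,q}\le\max(e^{pk},e^{qk})\|u\|_{p,q},\qquad \|S^ku\|_r=e^{rk}\|u\|_r .
\end{equation}
If $p\le r\le q$, then $\|u\|_{p,q}\le\|u\|_r\le\|u\|_{q,p}$ and $W_{q,p}=W_p\cap W_q$. If $p'<p$ and $q'>q$, a bounded subset of $W_{p,q}$ has uniformly small tails in $W_{p',q'}$. On such a set, coordinatewise convergence therefore implies convergence in $W_{p',q'}$.

Let $P$ be multiplication by $\mathbf 1_{[0,\infty)}$, and put
\[
\Gamma_\omega=H_\omega P-PH_\omega .
\]
The sequence with entry $y$ at $m$ and zero elsewhere is denoted by $\delta_my$.

\begin{lemma}\label{lem:bdd}
\begin{enumerate}
\item Let $M$ be tempered on $J$, and let $p,q\in J$, $p'<p$, $q'>q$. Then $M\colon W_{p,q}\to W_{p',q'}$ is bounded, with norm at most $C(|M|_{\lambda,\epsilon}+|M|_{\lambda',\epsilon})$ for some $C,\lambda,\lambda',\epsilon$ independent of $M$.
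\item For all $p,q,p',q'\in I$, the operator $\Gamma_{\sigma^k\omega}\colon W_{p,q}\to W_{p',q'}$ is bounded, with norm at most $e^{o(|k|)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the norms are of $\ell^1$ type, it suffices to estimate columns.

(1) We may take $p'=p-\epsilon$ and $q'=q+\epsilon$ with $\epsilon$ small. Let $r=\min(p',q')$ and $s=\max(p',q')$. Using the rates $\lambda=r-\epsilon$ and $\lambda'=s+\epsilon$,
\[
\|M(n,m)\|\le Ce^{\epsilon|m|-\epsilon|n-m|}\min(e^{r(n-m)},e^{s(n-m)})
\le Ce^{-\epsilon|n-m|}\frac{w_{p',q'}(n)}{w_{p,q}(m)},
\]
where $C=|M|_{\lambda,\epsilon}+|M|_{\lambda',\epsilon}$. Now divide by $w_{p',q'}(n)$ and sum over $n$.

(2) The entry $\Gamma_\omega(n,m)$ is $\pm H_\omega(n,m)$ if $m<0\le n$ or $n<0\le m$, and zero otherwise. In the first case choose $\lambda\in I$ with $\lambda+\epsilon<\min(p,q')$. This gives $\sum_{n\ge0}\|H_\omega(n,m)\|e^{-q'n}\le C|H_\omega|_{\lambda,\epsilon}e^{-pm}$. In the second case use $\lambda-\epsilon>\max(q,p')$. Finally, $|H_{\sigma^k\omega}|_{\lambda,\epsilon}\le e^{\epsilon|k|}|H_\omega|_{\lambda,\epsilon}$, and $\epsilon$ can be arbitrarily small.
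\end{proof}

A positive function $c$ is \emph{tempered} if $\log c(\sigma^n\omega)=o(|n|)$ almost surely. The following criterion is standard.

\begin{lemma}\label{lem:temp}
If $c>0$ is measurable and $\log^+(c/c\circ\sigma)$ is integrable, then $c$ is tempered.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $\frac1n\log(c(\omega)/c(\sigma^n\omega))$ converges in $[-\infty,\infty)$ as $n\to\pm\infty$. Recurrence to a set on which $|\log c|$ is bounded forces the limits to be zero.
\end{proof}

Under (M2) the spaces $W_{p,q}$ are separable and $(\omega,u)\mapsto H_\omega u$ is Borel. We then use two standard facts \cite[21.10 and 18.1]{Ke}. Analytic sets are measurable. An analytic subset of $\Omega\times Z$, with $Z$ Polish and all sections non-empty, has a measurable selection. Using a countable base of $Z$, one gets a sequence of selections that is dense in each section. In particular, when $Z$ is a Banach space, $\chi$ of the section is measurable. Selections become Borel after discarding a null set.

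For fixed $a<b$ in $I$, and $p,q\in I$, put
\[
\cY_\omega(p,q)=W_{b,a}\cap H_\omega W_{p,q},
\]
with the norm of $W_{b,a}$. Then $S\cY_\omega(p,q)=\cY_{\sigma\omega}(p,q)$. This space is the range of $H_\omega$ on the Banach space $\{u\in W_{p,q}:H_\omega u\in W_{b,a}\}$ with the graph norm. Consequently, \emph{if it has finite codimension in a closed subspace of $W_{b,a}$, then it is closed}. Let $(e_i)$ be the standard basis of $\ell^1$.

\begin{lemma}\label{lem:lift}
Assume \textup{(M2)}, and that $\cY_\omega(p,q)$ is closed almost surely. There are a tempered function $c\ge1$ and strongly measurable operators $\pi_\omega\colon\ell^1\to\cY_\omega(p,q)$ and $\Theta_\omega\colon\ell^1\to W_{p,q}$ such that:
\begin{enumerate}
\item each $f\in\cY_\omega(p,q)$ equals $H_\omega u$ for some $u$ with $\|u\|_{p,q}\le c(\omega)\|f\|_{b,a}$;
\item the vectors $\pi_\omega e_i$ form a dense subset of the unit ball of $\cY_\omega(p,q)$, so that $\pi_\omega$ maps the open unit ball onto the open unit ball;
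\item $H_\omega\Theta_\omega=\pi_\omega$ and $\|\Theta_\omega\|\le c(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\pi_\omega e_i$ by measurable selection. By the open mapping theorem, $f\mapsto\inf\{\|u\|_{p,q}:H_\omega u=f\}$ is a continuous seminorm on $\cY_\omega(p,q)$. Let $c(\omega)-1$ be its supremum on the unit ball. This equals the supremum over the $\pi_\omega e_i$, so it is measurable. By \eqref{eq:shift}, $c/c\circ\sigma$ is bounded, so $c$ is tempered. Finally, select $\Theta_\omega e_i$ among the preimages of $\pi_\omega e_i$ of norm at most $c(\omega)$.
\end{proof}

\section{Oseledets splitting}\label{sec:main}

Besides Theorem \ref{thm:Os}, we use the following part of the one-sided multiplicative ergodic theorem. It is trivial when $\kappa^*=\lambda^*$.

\begin{theorem}[Lian and Lu \cite{LL}, Doan \cite{Do}; see {\cite[Section 2.2]{GTQ}}]\label{thm:Doan}
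Let $T$ be a strongly measurable cocycle on a separable Banach space over an ergodic base, with $\log^+\|T\|$ integrable, and let $r>\kappa^*$. Almost surely, the vectors $z$ with $\limsup_k\frac1k\log\|T^{(k)}_\omega z\|<r$ form a subspace of finite codimension.
\end{theorem}

In Sections \ref{sec:decay} and \ref{sec:exist} we assume (M2) and (C).

\subsection{Improving the decay of preimages}\label{sec:decay}

Throughout this subsection, $a<p<q<b$ lie in $I$ and $\cY_\omega(p,q)$ is closed almost surely. We take $c,\pi,\Theta$ from Lemma \ref{lem:lift}, and write $\chi_{r,s}$ for $\chi$ in $W_{r,s}$.

If $H_\omega u=f$ and we cut $u$ off at time $k$, the error is a translate of $H_{\sigma^k\omega}PS^ku$. We first turn the qualitative condition (C) into an exponential bound for these errors modulo compact sets.

\begin{proposition}\label{prop:chi}
For almost every $\omega$ the following holds. If $B$ is bounded in $W_{p,q}$ and $H_\omega B$ is bounded in $W_{b,a}$, then
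\[
\limsup_{k\to\infty}\frac1k\log\chi_{b,a}(H_{\sigma^k\omega}PS^kB)\le a .
\]
\end{proposition}

\begin{proof}
For such a set $B$, let $B_n=\{u_n:u\in B\}$ and
\[
\phi(B)=\sup_n\frac{\chi(B_n)}{w_{a,q}(n)},\qquad r_\omega(B)=\sup_{u\in B}\|H_\omega u\|_a .
\]
Both are finite. Fix $a'<a$ and $q'>q$ in $I$. Since $B$ has uniformly small tails in $W_{a',q'}$, covering it coordinate by coordinate gives
\begin{equation}\label{eq:theta}
\chi_{a',q'}(B)\le\theta\phi(B),\qquad\theta=\sum_nw_{a,q}(n)/w_{a',q'}(n).
\end{equation}

\emph{Step 1.} For each $\delta>0$ there is a finite measurable function $K$ such that, for all $B$,
\begin{equation}\label{eq:LY}
\chi_{b,a}(H_\omega PB)\le\delta\phi(B)+K(\omega)r_\omega(B).
\end{equation}
Let $Z_m=\{u:\|u\|_{a',q'}\le1,\ \|H_\omega u\|_a\le1/m\}$. We claim that $\chi_{b,a}(\Gamma_\omega Z_m)\to0$. Otherwise we could choose $u^m\in Z_m$ inductively so that the $\Gamma_\omega u^m$ are uniformly separated. By (C), a subsequence of $(u^m)$ converges coordinatewise, and hence in a slightly larger weighted space. This contradicts Lemma \ref{lem:bdd}(2).

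Put $\eta=\delta/2\theta$, and let $m(\omega)$ be the least $m$ with $\chi_{b,a}(\Gamma_\omega Z_m)<\eta$. For $t>\theta\phi(B)$, split $B$ into finitely many pieces of diameter at most $2t$ in $W_{a',q'}$. Differences within a piece lie in $2(t+mr_\omega(B))Z_m$. Hence $\chi_{b,a}(\Gamma_\omega B)\le2\eta(t+mr_\omega(B))$. Since $\|PH_\omega u\|_{b,a}\le\|H_\omega u\|_a$, we get \eqref{eq:LY} with $K=1+2\eta m$.

\emph{Step 2.} For $n\ge0$,
\begin{equation}\label{eq:coord}
\chi(B_n)\le2c(\omega)e^{qn}\chi_{b,a}(H_\omega PB).
\end{equation}
Let $t>\chi_{b,a}(H_\omega PB)$, and split $B$ into finitely many pieces whose images under $H_\omega P$ have diameter at most $2t$. Fix $u'$ in one piece. For each $u$ in that piece, $H_\omega P(u-u')$ lies in $\cY_\omega(p,q)$, so it equals $H_\omega v$ with $\|v\|_{p,q}\le2c(\omega)t$. The sequences $P(u-u')-v$ form a bounded set of solutions. By (C), their $n$th coordinates form a precompact set. As $\|v_n\|\le2c(\omega)te^{qn}$, this proves \eqref{eq:coord}.

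\emph{Step 3.} We always have $\phi(SB)\le e^q\phi(B)$. Treating the coordinates $n\le0$ and $n\ge1$ of $B$ separately, Steps 1 and 2 also give
\[
\phi(SB)\le\max\bigl\{e^a\phi(B),\ 2c(\omega)e^q\bigl(\delta\phi(B)+K(\omega)r_\omega(B)\bigr)\bigr\}.
\]
Given $\epsilon>0$, choose $c_1$ with $\PP(c>c_1)<\epsilon$. Define $\delta$ by $2c_1e^q\delta=e^a$, and then choose $K_1$ with $\PP(K>K_1)<\epsilon$. Call $k$ good if $c(\sigma^k\omega)\le c_1$ and $K(\sigma^k\omega)\le K_1$.

Put $x_k=e^{-ak}\phi(S^kB)$, and note that $r_{\sigma^k\omega}(S^kB)=e^{ak}r_\omega(B)$. At good times $x_{k+1}\le x_k+C$, with $C$ independent of $k$. At all times $x_{k+1}\le e^{q-a}x_k$. Almost surely the times that are not good have density less than $2\epsilon$. Thus $x_k\le(x_0+Ck)e^{2\epsilon(q-a)k}$ for large $k$. Letting $\epsilon\to0$ along a sequence gives $\phi(S^kB)\le e^{ak+o(k)}$. Finally, by \eqref{eq:theta} and Lemma \ref{lem:bdd}(2),
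\[
\chi_{b,a}(H_{\sigma^k\omega}PS^kB)\le e^{ak}r_\omega(B)+e^{o(k)}\phi(S^kB).\qedhere
\]
\end{proof}

We next repeat the operation of solving and cutting off, which pushes the error to $+\infty$. There need not be a bounded linear way to choose preimages, so we lift the operation to $\ell^1$, where it becomes a cocycle.

\begin{proposition}\label{prop:push}
Suppose that $a<\mu<\nu<p$ or that $q<\mu<\nu<b$. Then almost surely $\cY_\omega(\nu,\mu)$ contains a subspace of finite codimension in $\cY_\omega(p,q)$.
\end{proposition}

\begin{proof}
Reversing time replaces $\sigma$, $A_j$, $I$ and $W_{p,q}$ by $\sigma^{-1}$, $A_{-j}$, $-I$ and $W_{-q,-p}$. It preserves the hypotheses and exchanges the two cases, so we treat the first. We may assume that $\sigma$ is aperiodic, since a finite cycle can be replaced by its product with a Bernoulli shift.

Consider
\[
D_k(\omega)=H_{\sigma^k\omega}PS^k\Theta_\omega=PS^k\pi_\omega+\Gamma_{\sigma^k\omega}S^k\Theta_\omega
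\colon\ \ell^1\to\cY_{\sigma^k\omega}(p,q).
\]
Its norm is at most $e^{qk+o(k)}$. Fix $a_1\in(a,\mu)$. By Proposition \ref{prop:chi}, for all $k$ beyond a measurable threshold,
\begin{equation}\label{eq:Dk}
\|D_k(\omega)\|\le e^{bk},\qquad\chi_{b,a}\{D_k(\omega)e_i:i\ge1\}<\tfrac12e^{a_1k}.
\end{equation}
Take a set of positive measure on which the threshold and $c$ are at most some $M$. By aperiodicity it has a subset $\Omega_1$ of positive measure whose first return time $\tau$ is at least $M$. Let $\hat\sigma=\sigma^\tau$ be the induced map, which is ergodic. By Kac's formula, $\tau$ has finite mean $\bar\tau$.

Let $\omega\in\Omega_1$, and write $\tau=\tau(\omega)$ and $D=D_\tau(\omega)$. Let $j(i)$ be the least $j$ with
\[
\|De_i-e^{b\tau}\pi_{\hat\sigma\omega}e_j\|_{b,a}<e^{a_1\tau}.
\]
By \eqref{eq:Dk}, the $De_i$ lie in the ball of radius $e^{b\tau}$ and fall into finitely many sets of diameter less than $e^{a_1\tau}$. By Lemma \ref{lem:lift}(2), $j(i)$ therefore exists and is bounded in $i$. Select measurably $y_i\in\ell^1$ with $\|y_i\|<e^{a_1\tau}$ and $\pi_{\hat\sigma\omega}y_i=De_i-e^{b\tau}\pi_{\hat\sigma\omega}e_{j(i)}$. Define $T_\omega$ on $\ell^1$ by
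\[
T_\omega e_i=e^{b\tau}e_{j(i)}+y_i .
\]
The first term defines an operator of finite rank. Hence
\[
\pi_{\hat\sigma\omega}T_\omega=D,\qquad\|T_\omega\|\le2e^{b\tau},\qquad\|T_\omega\|_\ic\le e^{a_1\tau}.
\]
Theorem \ref{thm:Doan} applies to $T$ over $\hat\sigma$, with $\kappa^*\le a_1\bar\tau$. So for all $z$ in a subspace $V\subset\ell^1$ of finite codimension, the vectors $z_k=T^{(k)}_\omega z$ grow at a rate less than $\mu\bar\tau$.

Let $0=t_0<t_1<\cdots$ be the return times of $\omega$. Put $\tau_k=t_{k+1}-t_k$, $\omega_k=\hat\sigma^k\omega$, and, for $z\in V$,
\[
v^k=S^{-t_k}\mathbf 1_{(-\infty,\tau_k)}\Theta_{\omega_k}z_k,\qquad g^k=S^{-t_k}\pi_{\omega_k}z_k .
\]
Since $\mathbf 1_{(-\infty,\tau)}=\Id-S^{-\tau}PS^\tau$, we have $H_\omega v^k=g^k-g^{k+1}$. For $r\in\{\mu,\nu\}$ we have $a<r<p$, and so
\[
\|v^k\|_r\le Me^{(q-r)\tau_k}e^{-rt_k}\|z_k\|,\qquad\|g^k\|_r\le e^{-rt_k}\|z_k\| .
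\]
Both bounds decay exponentially, because $t_k/k\to\bar\tau$ and $\tau_k=o(k)$. Thus $u=\sum_kv^k$ lies in $W_{\nu,\mu}$ and $H_\omega u=\pi_\omega z$.

The subspace $\pi_\omega V$ proves the assertion for almost every $\omega\in\Omega_1$. The assertion is invariant under $\sigma$, so it holds almost everywhere.
\end{proof}

\subsection{Existence of an Oseledets splitting}\label{sec:exist}

Now assume (R) as well. A \emph{window} is a choice of rationals $a,\mu,\nu,b\in I$ with $a<\mu<\alpha<\beta<\nu<b$. Fix a window, and let
\[
\cY_\omega=W_{b,a}\cap H_\omega\cE_I,\qquad\cK_\omega=\cY_\omega/\cY_\omega(\nu,\mu).
\]
By (R), $\cY_\omega=\cY_\omega(\alpha,\beta)$. This space is closed, since (R) allows us to sum preimages of the terms of an absolutely convergent series.

\begin{claim}
The space $\cY_\omega(\nu,\mu)$ is closed and $\cK_\omega$ is finite-dimensional.
\end{claim}

\begin{proof}
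Choose $\nu<p<q<b$. Apply the second case of Proposition \ref{prop:push} to $\cY_\omega(\alpha,\beta)$. It shows that $\cY_\omega(q,p)$ has finite codimension in $\cY_\omega$. So does the larger space $\cY_\omega(p,q)$, which is therefore closed. The first case, applied to $\cY_\omega(p,q)$, now shows that $\cY_\omega(\nu,\mu)$ has finite codimension in $\cY_\omega$. Hence it too is closed.
\end{proof}

Give $\cK_\omega$ the quotient norm, and write $[f]$ for the class of $f$. The shift induces isomorphisms $S\colon\cK_\omega\to\cK_{\sigma\omega}$, with $\|S^{\pm1}\|$ uniformly bounded. By Lemma \ref{lem:lift}(2), the quotient norm of a measurable section is measurable. Hence $d=\dim\cK_\omega$ is measurable, and by ergodicity it is constant.

Take a sequence of measurable sections dense in the unit ball of $\cY_\omega$. From it choose the first $d$-tuple $f_1,\dots,f_d$ with
\[
\Bigl\|\sum x_i[f_i]\Bigr\|\ge\tfrac13\max|x_i|\quad\text{for all }x\in\R^d .
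\]
Such a tuple exists, as one sees by approximating lifts of an Auerbach basis multiplied by $\frac12$. The linear map $\rho_\omega\colon\cK_\omega\to\cY_\omega$ given by $[f_i]\mapsto f_i$ has norm at most $3d$. In the bases $([f_i])$, the shift is a measurable matrix cocycle, bounded together with its inverse. Theorem \ref{thm:Os} gives an equivariant splitting $\cK_\omega=\bigoplus_\lambda\cK^\lambda_\omega$ with
\begin{equation}\label{eq:K}
\lim_{k\to\pm\infty}\tfrac1k\log\|S^k\xi\|=\lambda\quad\text{for }\xi\in\cK^\lambda_\omega\setminus\{0\}.
\end{equation}
We put $\cK^\lambda_\omega=\{0\}$ when $\lambda$ is not an exponent.

Define $\gamma_\omega\colon N(\omega)\to\cK_\omega$ by
\[
\gamma_\omega u=[H_\omega Pu]=[\Gamma_\omega u].
\]
Altering finitely many coordinates of $Pu$ does not alter this class. Hence $\gamma_{\sigma\omega}S=S\gamma_\omega$. Lemma \ref{lem:bdd}(2) then gives, for any $p,q\in I$,
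\begin{equation}\label{eq:gamma}
\|S^k\gamma_\omega u\|\le\|\Gamma_{\sigma^k\omega}S^ku\|_{b,a}\le e^{o(|k|)}\|S^ku\|_{p,q}.
\end{equation}

\begin{claim}\label{clm:gamma}
Let $u\in N(\omega)\cap W_{p,q}$, where $p,q\in I$.
\begin{enumerate}
\item We have $\gamma_\omega u\in\bigoplus_{p\le\lambda\le q}\cK^\lambda_\omega$. In particular, $\gamma_\omega$ vanishes on $\Ns(\omega)$.
\item If $\mu<p\le q<\nu$ and $\gamma_\omega u=0$, then $u\in\Ns(\omega)$, and $u$ is the limit in $W_{\mu,\nu}$ of solutions lying in $W_{\nu,\mu}$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Apply \eqref{eq:gamma} and \eqref{eq:shift} in $W_{\min(p,q),q}$ and in $W_{p,\max(p,q)}$. They bound $\|S^k\gamma_\omega u\|$ by $e^{qk+o(k)}$ as $k\to\infty$, and by $e^{pk+o(|k|)}$ as $k\to-\infty$. Now use \eqref{eq:K}.

(2) For every $k$ we have $\Gamma_{\sigma^k\omega}S^ku\in\cY_{\sigma^k\omega}(\nu,\mu)$. By Lemma \ref{lem:lift}(1) and \eqref{eq:gamma}, there are $v^k$ with
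\[
H_\omega v^k=H_\omega\mathbf 1_{[k,\infty)}u,\qquad\|S^kv^k\|_{\nu,\mu}\le e^{o(|k|)}\max(e^{pk},e^{qk}).
\]
Then $u$ is the sum of the localized solutions $Pu-v^0\in W_{\nu,q}$ and $(\Id-P)u+v^0\in W_{p,\mu}$. As $k\to\infty$ we have $\|v^k\|_\nu\to0$ and $\|v^{-k}\|_\mu\to0$. So the solutions $\mathbf 1_{[-k,k)}u-v^{-k}+v^k\in W_{\nu,\mu}$ tend to $u$ in $W_{\mu,\nu}$.
\end{proof}

For $\lambda\in I$, let $F_\lambda(\omega)$ be the space of solutions lying in $W_{p,q}$ for all $p<\lambda<q$.

\begin{claim}\label{clm:Phi}
\begin{enumerate}
\item For $\lambda\in(\mu,\nu)$ there are measurable linear maps $\Phi_\omega\colon\cK^\lambda_\omega\to F_\lambda(\omega)$ with $\gamma_\omega\Phi_\omega=\Id$ and $S\Phi_\omega=\Phi_{\sigma\omega}S$.
\item If $r\in(\mu,\nu)$ and $\cK^r_\omega=\{0\}$, then $\cY_\omega(r,r)=\cY_\omega$.
\end{enumerate}
\end{claim}

\begin{proof}
The map $\rho_\omega-S^{-1}\rho_{\sigma\omega}S$ is uniformly bounded and takes values in $\cY_\omega(\nu,\mu)$. Apply Lemma \ref{lem:lift}(1) and measurable selection to its values on the basis $([f_i])$. We obtain linear maps $\Psi_\omega\colon\cK_\omega\to W_{\nu,\mu}$, with norms bounded by a tempered function, such that
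\[
H_\omega\Psi_\omega=\rho_\omega-S^{-1}\rho_{\sigma\omega}S .
\]
Let $\lambda$ be any exponent and let $\xi\in\cK^\lambda_\omega$. Put $v^k=S^{-k}\Psi_{\sigma^k\omega}S^k\xi$ and $g^k=S^{-k}\rho_{\sigma^k\omega}S^k\xi$. Then $H_\omega v^k=g^k-g^{k+1}$, and for $r\in[\mu,\nu]$,
\[
\|v^k\|_r+\|g^k\|_r\le e^{(\lambda-r)k+o(|k|)} .
\]
If $r>\lambda$, then $\Phi^+\xi=\sum_{k\ge0}v^k$ converges in $W_r$ and $H_\omega\Phi^+\xi=\rho_\omega\xi$. If $r<\lambda$, then $\Phi^-\xi=\sum_{k<0}v^k$ converges in $W_r$ and $H_\omega\Phi^-\xi=-\rho_\omega\xi$. Since $\cY_\omega=\rho_\omega\cK_\omega+\cY_\omega(\nu,\mu)$, this proves (2).

If $\mu<\lambda<\nu$, both series converge. Their sum $\Phi_\omega\xi=\sum_{k\in\Z}v^k$ lies in $F_\lambda(\omega)$, and equivariance follows by reindexing. Since $\Phi^+\xi\in W_\nu$ and $\Phi^-\xi\in W_\mu$,
\[
P\Phi_\omega\xi-\Phi^+\xi=P\Phi^-\xi-(\Id-P)\Phi^+\xi\in W_{\nu,\mu}.
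\]
Therefore $\gamma_\omega\Phi_\omega\xi=[H_\omega\Phi^+\xi]=\xi$.
\end{proof}

\begin{proof}[Proof of part \textup{(A)} under \textup{(M2)}]
Let $u$ be a solution in $W_{p,q}$, where $\mu<p\le q<\nu$. By the two claims, $\Phi_\omega\gamma_\omega u$ is defined and $u-\Phi_\omega\gamma_\omega u\in\Ns(\omega)$. Thus
\begin{equation}\label{eq:span}
u\in\Ns(\omega)+\sum_{p\le\lambda\le q}F_\lambda(\omega).
\end{equation}
In the same way, for $\lambda\in(\mu,\nu)$,
\begin{equation}\label{eq:F}
F_\lambda(\omega)=(F_\lambda(\omega)\cap\Ns(\omega))\oplus\Phi_\omega\cK^\lambda_\omega .
\end{equation}
Let $\Lambda=\{\lambda\in I:F_\lambda(\omega)\not\subset\Ns(\omega)\}$. By \eqref{eq:F}, its intersection with $(\mu,\nu)$ is the set of exponents of $\cK$ in that interval. The countably many windows exhaust $I$, so $\Lambda$ is non-random and has no accumulation point in $I$. For each $\lambda\in\Lambda$, fix one window with $\mu<\lambda<\nu$ and put $E_\lambda(\omega)=\Phi_\omega\cK^\lambda_\omega$.

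These spaces are measurable and equivariant. Together with $\Ns(\omega)$ they span $N(\omega)$ as required, by \eqref{eq:span} and \eqref{eq:F}. To see that the sum is direct, suppose that a finite sum of vectors $u^\lambda\in E_\lambda(\omega)$ lies in $\Ns(\omega)$. Use a window containing all these $\lambda$. The vectors $\gamma_\omega u^\lambda\in\cK^\lambda_\omega$ have sum zero, so each vanishes. By Claim \ref{clm:gamma}(2), $u^\lambda\in\Ns(\omega)$, and by \eqref{eq:F}, $u^\lambda=0$.

Let $u\in E_\lambda(\omega)\setminus\{0\}$ and $p<\lambda<q$. Applying \eqref{eq:shift} in $W_{\lambda-\epsilon,\lambda+\epsilon}$ gives $\|S^nu\|_{p,q}\le e^{\lambda n+o(|n|)}$. The matching lower bound follows from \eqref{eq:gamma} and \eqref{eq:K}.

Finally, the description of $\Ns(\omega)$ follows from Claim \ref{clm:gamma}, applied in a large enough window, and the continuity of $\gamma_\omega$ on $N(\omega)\cap W_{p,q}$.
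\end{proof}

\begin{remark}\label{rem:local}
Suppose that $\|\gamma_\omega u\|\le C(\omega)\|u_0\|$ for all solutions $u$, with $C$ tempered. Then the same argument gives $\frac1n\log\|u_n\|\to\lambda$ as $n\to\pm\infty$, for each $u\in E_\lambda(\omega)\setminus\{0\}$.
\end{remark}

\subsection{Reduction to the separable case}

Assume (M1) and (C). Give $\cH=\{H_\omega:\omega\in\Omega\}$ the topology of the norms $|\cdot|_{\lambda,\epsilon}$. Rational $\lambda$ and $\epsilon$ suffice, so it is metrizable. It is separable, because each $A_j$ has separable range and each $H_\omega$ is the limit of its finite truncations. The map $\omega\mapsto H_\omega$ is Borel, and hence $\PP$-continuous by Lusin's theorem.

For rational $a,b,r\in I$ and $H\in\cH$, let
\[
c_{a,b,r}(H)=\sup_{\|f\|_{b,a}\le1}\inf\{\|u\|_r:Hu=f\}\in[0,\infty].
\]

\begin{lemma}\label{lem:sep}
There are closed separable subspaces $X_*\subset X$ and $Y_*\subset Y$ such that, for every $H\in\cH$:
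\begin{enumerate}
\item all entries of $H$ map $X_*$ into $Y_*$;
\item if $u\in\cE_I$ and $Hu\in Y_*^\Z$, then $u\in X_*^\Z$;
\item each $c_{a,b,r}(H)$ is unchanged on restricting to $X_*$ and $Y_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:bdd}(1), condition (C) and Fatou's lemma give the following fact.
\begin{itemize}
\item[$(*)$] If $H^i\to H$ in $\cH$, $\|u^i\|_{p,q}\le C$, and $H^iu^i\to f$ coordinatewise, then a subsequence of $(u^i)$ converges coordinatewise to some $u$ with $Hu=f$ and $\|u\|_{p,q}\le C$.
\end{itemize}

The coordinates of all solutions, for all $H\in\cH$, lie in a separable subspace $X_0$. Otherwise there would be $p,q,n$ and uncountably many pairs $(H^t,u^t)$ with $H^tu^t=0$, $\|u^t\|_{p,q}\le1$, and the $u^t_n$ uniformly separated. By separability, some $H^t$ is a limit of $H^{t_i}$ with distinct $t_i$. This contradicts $(*)$.

By $(*)$, the function $H\mapsto\inf\{\|u\|_r:Hu=f\}$ is lower semicontinuous for each $f$. Since $\cH$ is second countable, countably many $f$ suffice to compute all the $c_{a,b,r}$ on all of $\cH$. Let $Y_0$ be a separable subspace containing their coordinates.

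We now enlarge $X_k$ and $Y_k$ inductively, keeping them separable. Let $Y_{k+1}\supset Y_k$ contain all the spaces $A_j(\omega)X_k$. Fix a metric $\varrho$ for coordinatewise convergence on $Y^\Z$. Let $g$ range over a countable dense subset of $Y_k^\Z$, and let $p,q\in I$ and $\eta>0$ be rational. For each such choice consider the open sets
\[
\{H\in\cH:\varrho(Hu,g)<\eta\},\qquad\|u\|_{p,q}\le1 .
\]
Countably many of them have the same union as the whole family. Let $X_{k+1}\supset X_k$ contain the coordinates of the corresponding $u$. Let $X_*$ and $Y_*$ be the closures of $\bigcup X_k$ and $\bigcup Y_k$.

Property (1) is clear. For (2) we may assume that $\|u\|_{p,q}\le1$ with $p,q$ rational. By construction there are $u^i\in X_*^\Z$ with $\|u^i\|_{p,q}\le1$ and $Hu^i\to Hu$. By $(*)$, $Hu=Hu'$ for some $u'\in X_*^\Z\cap W_{p,q}$. Then $u-u'$ is a solution, so it lies in $X_0^\Z$. Property (3) follows from (2) and the choice of $Y_0$.
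\end{proof}

The restricted system satisfies (M2). By (2), it has the same solutions as $H$ and inherits each of (C), (R), (E) and (U). This completes the proof of part (A).

\subsection{Regularity and uniqueness of the splitting}

\begin{proof}[Proof of part \textup{(B)}]
Assume (C), (E) and (U). Part (A) gives a splitting. Its last assertion, with $(\mu,\nu)=(\alpha,\beta)$, and (U) give $\Ns(\omega)=\{0\}$. In any Oseledets splitting we must then have $E_\lambda(\omega)=F_\lambda(\omega)$, which proves uniqueness.

Let $J$ be a component of $I\setminus\Lambda$. By Definition \ref{def:split}(1), $H_\omega$ is injective on $\cE_J$. Let $r\in J$ be rational, and take a window with $\mu<r<\nu$. Under (M2), condition (E) and Claim \ref{clm:Phi}(2) give $\cY_\omega(r,r)=W_{b,a}$. By Lemma \ref{lem:lift} there is a tempered $c_r$ such that each $f\in W_{b,a}$ has a preimage $u$ with $\|u\|_r\le c_r(\omega)\|f\|_{b,a}$. By Lemma \ref{lem:sep}(3), this also holds under (M1).

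Let $(G_\omega(n,m)y)_n$ be the unique preimage of $\delta_my$ in $\cE_J$. Shifting $m$ to the origin gives
\begin{equation}\label{eq:G}
\|G_\omega(n,m)\|\le c_r(\sigma^m\omega)e^{r(n-m)}\quad\text{for all rational }r\in J .
\end{equation}
So $G_\omega$ is tempered on $J$. The identity $H_\omega G_\omega=\Id$ extends from finitely supported sequences to $\cE_J$ by Lemma \ref{lem:bdd}(1). By injectivity, $G_\omega$ is the inverse of $H_\omega$.

Under (M2), $\omega\mapsto G_\omega\delta_my$ has a Borel graph, so it is measurable. Under (M1), apply Lemma \ref{lem:bdd}(1) to the three factors of
\[
G_\omega-G_{\omega'}=G_\omega(H_{\omega'}-H_\omega)G_{\omega'} .
\]
This shows that $G_\omega(n,m)$ depends continuously on $H_\omega$ as long as finitely many specified norms $|G_\omega|_{\lambda,\epsilon}$ stay bounded. By \eqref{eq:G}, these norms are dominated by finite measurable functions. Hence $G_\omega(n,m)$ is $\PP$-continuous.

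Conversely, suppose that $H$ has a regular splitting. Taking $\alpha<\beta$ in one component of $I\setminus\Lambda$ gives (E) and (U). To prove (C), let $(u^i)$ be bounded in $W_{p,q}$, where we may assume $p\le q$, and let $f^i=H_\omega u^i$ converge coordinatewise. By Lemma \ref{lem:bdd}(1), $(f^i)$ converges in $W_{p',q'}$ for any $p'<p$ and $q'>q$. Choose $p'$ and $q'$ in components $J$ and $J'$ of $I\setminus\Lambda$. Then
\[
v^i=G^J_\omega(\Id-P)f^i+G^{J'}_\omega Pf^i
\]
converges in a slightly larger space $W_{p'',q''}$. The differences $u^i-v^i$ form a bounded sequence in $N(\omega)\cap W_{p'',q''}$, which is finite-dimensional. So a subsequence of $(u^i)$ converges.
\end{proof}

\subsection{Necessity of the hypotheses}

Neither hypothesis of part (A) can be omitted. The identity cocycle on an infinite-dimensional space satisfies (E) and (U) on $I=\R$ and has no Oseledets splitting. The next example satisfies (C) and (U).

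\begin{example}
Let $\Omega$ be the $2$-adic integers with Haar measure, let $\sigma\omega=\omega+1$, and let $X=Y=\R$. Say that $n$ has level $j$ if $\omega+n$ has $2$-adic valuation $j$. The sites of level $j$ form a progression with difference $d_j=2^{j+1}$. Choose $(\lambda_j)$ dense in $[-1,1]$, and for $n$ of level $j$ put
\[
(H_\omega u)_n=e^{-d_j^2}\bigl(u_n-e^{\lambda_jd_j}u_{n-d_j}\bigr).
\]
This is a random linear system on $\R$ with bounded, superexponentially decaying coefficients. On level $j$, every solution is a multiple of $e^{\lambda_jn}$, so $\Ns(\omega)=\{0\}$. The solution supported on level $j$ lies in $F_{\lambda_j}(\omega)$. An Oseledets splitting would thus need every $\lambda_j$ to belong to $\Lambda$, which is impossible.
\end{example}

\section{Applications}\label{sec:apps}

\subsection{Application I: Cocycles of linear relations}\label{sec:rel}

Let $H$ have first order and satisfy (C) and (R). For a solution $u$ we have $H_\omega Pu=\delta_0A_0(\omega)u_0$. Hence Remark \ref{rem:local} applies, and $u_0=0$ implies $u\in\Ns(\omega)$. So the spaces
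\[
X_\lambda(\omega)=\{u_0:u\in E_\lambda(\omega)\}
\]
are linearly independent, and each non-zero vector of $X_\lambda(\omega)$ lies on an orbit with $\frac1n\log\|u_n\|\to\lambda$ as $n\to\pm\infty$.

For $\mu\in I\setminus\Lambda$, let $V_\mu(\omega)$ consist of the initial points of forward orbits $(u_n)_{n\ge0}$ for which $e^{-\mu n}u_n$ decays exponentially. Let $U_\mu(\omega)$ consist of the end points of backward orbits $(u_n)_{n\le0}$ with the same property. These families are equivariant by definition, and both may be infinite-dimensional.

\begin{corollary}\label{cor:rel}
Let $H$ have first order and satisfy \textup{(C)}, \textup{(E)} and \textup{(U)}. Almost surely, for all $\mu<\nu$ in $I\setminus\Lambda$,
\[
X=U_\nu(\omega)\oplus\bigoplus_{\lambda\in\Lambda\cap(\mu,\nu)}X_\lambda(\omega)\oplus V_\mu(\omega).
\]
The projections have norms bounded by tempered functions. They are $\PP$-continuous under \textup{(M1)} and strongly measurable under \textup{(M2)}.
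\end{corollary}

\begin{proof}
Let $G$ be the inverse of $H_\omega$ on the component containing $\mu$, and put $Q_\mu=G(0,0)A_0(\omega)$. For $x\in X$, let $g=G\delta_0A_0(\omega)x$. Then $(g_n)_{n\ge0}$ is a forward orbit and $(\dots,-g_{-2},-g_{-1},x-g_0)$ is a backward orbit. So $Q_\mu x\in V_\mu$ and $x-Q_\mu x\in U_\mu$.

If $u$ is a forward orbit as in the definition of $V_\mu$, extended by zero, then $H_\omega u=\delta_0A_0(\omega)u_0$. Hence $Q_\mu u_0=u_0$. If $u$ is a backward orbit as in the definition of $U_\mu$, then $H_\omega(\Id-P)u=-\delta_0A_0(\omega)u_0$. Hence $Q_\mu u_0=0$. Thus $Q_\mu$ is the projection onto $V_\mu$ along $U_\mu$.

Since $V_\mu\subset V_\nu$, we get $X=U_\nu\oplus(V_\nu\cap U_\mu)\oplus V_\mu$. Joining a backward orbit to a forward one identifies $V_\nu\cap U_\mu$ with $\bigoplus_{\mu<\lambda<\nu}X_\lambda$. All the projections are differences of operators $0$, $Q_r$ and $\Id$, so their properties follow from part (B) and \eqref{eq:G}.
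\end{proof}

We now recover Theorem \ref{thm:FLQ}, with no continuity assumption on $\sigma$. Take $A_0=\Id$, $A_1=-\cL$ and $I=(\kappa^*,\infty)$. For $(u^i)$ as in (C), the difference $u^i_n-\cL^{(j)}_{\sigma^{n-j}\omega}u^i_{n-j}$ converges as $i\to\infty$. So for large $j$,
\[
\chi\{u^i_n:i\ge1\}\le C\|\cL^{(j)}_{\sigma^{n-j}\omega}\|_\ic\,e^{p(n-j)} .
\]
Since $p>\kappa^*$, the right side tends to zero by the subadditive ergodic theorem for $\sigma^{-1}$. A diagonal argument gives (C).

For $r>\lambda^*$, the function $c(\omega)=\sup_{j\ge0}e^{-rj}\|\cL^{(j)}_\omega\|$ satisfies $c(\omega)\le\max(1,e^{-r}\|\cL_\omega\|)c(\sigma\omega)$. It is tempered by Lemma \ref{lem:temp}. So the lower triangular matrix with entries $\cL^{(n-m)}_{\sigma^m\omega}$ is tempered on $(\lambda^*,\infty)$, and it inverts $H_\omega$ there. This gives (E) and (U).

For $\nu>\lambda^*$ we have $V_\nu=X$ and $U_\nu=\{0\}$, so Corollary \ref{cor:rel} is the required splitting. For uniqueness, consider any measurable equivariant finite-dimensional family on which all non-zero vectors have exponent $\lambda\in I$. On it, $\log|\det\cL|$ is integrable, and hence so is $\log^+\|\cL^{-1}\|$. By Theorem \ref{thm:Os}, its vectors lie on orbits in $F_\lambda(\omega)$, so it is contained in $X_\lambda(\omega)$.

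\begin{example}
Let $\cL$ be as in Theorem \ref{thm:FLQ}. Let $D_\omega\colon\R^k\to X$ be measurable in the same sense, with norm bounded by a tempered function. Consider the multivalued recursion
\[
u_{n+1}=\cL_{\sigma^n\omega}u_n+D_{\sigma^n\omega}v_n
\]
for pairs $(u_n,v_n)\in X\times\R^k$. It satisfies (C), and it satisfies (E) with $v=0$. So part (A) applies. Here the splitting need not be unique. If $X=\R$, $k=1$, $\cL=1$ and $D=0$, then $\Ns$ consists of the pairs $(0,v)$, and any constant sequence $(1,t)$ spans a possible $E_0$.
\end{example}

\subsection{Application II: Schr\"odinger equations on cylinders}

Let $\Sigma$ be a closed Riemannian manifold of any dimension. Let $V\colon\Omega\times[0,1)\times\Sigma\to\R$ be bounded and measurable, and put $V_\omega(n+t,x)=V(\sigma^n\omega,t,x)$. Consider $h_\omega=-\Delta+V_\omega$ on $\R\times\Sigma$. When $\dim\Sigma\ge1$, the equation $h_\omega u=\zeta u$ has no bounded transfer operator on Sobolev spaces of Cauchy data in either direction, even for $V=0$.

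We use a theorem of Birman and Entina \cite{BE}; see also \cite[Section 6.1]{Ya}. It states that if $h$ is self-adjoint and $K$ is Hilbert--Schmidt, then $K(h-\zeta-i\eta)^{-1}K^*$ converges in norm as $\eta\downarrow0$, for Lebesgue almost every $\zeta\in\R$.

\begin{theorem}
For Lebesgue almost every $\zeta\in\R$ there is a set $\Lambda\subset\R$ without accumulation points for which the following holds almost surely. The space of solutions of $h_\omega u=\zeta u$ of at most exponential growth is the algebraic direct sum of finite-dimensional equivariant spaces $E_\lambda(\omega)$, $\lambda\in\Lambda$. Every non-zero $u\in E_\lambda(\omega)$ satisfies
\[
\lim_{n\to\pm\infty}\frac1n\log\|u\|_{L^2([n,n+1]\times\Sigma)}=\lambda .
\]
\end{theorem}

\begin{proof}
Identify functions on the cylinder with sequences in $X=Y=L^2([0,1)\times\Sigma)$. Fix an integer $c\ge1$, and let $I=(-c,c)$ and $\beta=-\alpha=\frac12$.

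The resolvent $R=(c^2-\Delta)^{-1}$ is convolution in $t$ with $\frac12D^{-1}e^{-|t|D}$, where $D=(c^2-\Delta_\Sigma)^{1/2}$. Its entries have norm $O(e^{-c|n-m|})$, and they are compact by Rellich's theorem. Therefore
\[
H_\omega=\Id+R(V_\omega-\zeta-c^2)
\]
is a random linear system on $I$ satisfying (M2). Each coordinate of $H_\omega-\Id$ is a compact operator on $W_{p,q}$, so (C) holds. Expansion in eigenfunctions of $\Delta_\Sigma$ shows that $c^2-\Delta$ is injective on $\cE_I$. Hence, for $u,g\in\cE_I$,
\begin{equation}\label{eq:pde}
(h_\omega-\zeta)u=g\iff H_\omega u=Rg .
\end{equation}

Let $K$ be multiplication by $e^{-|t|/4}$. The heat kernel of $h_\omega$ is dominated by a multiple of the free one, so $Ke^{-h_\omega}$ is Hilbert--Schmidt. Hence so is $K\mathbf 1_{(-\infty,T]}(h_\omega)$ for every $T$. The spectrum above $T$ contributes a bounded term to the resolvent when $\zeta<T$. By the Birman--Entina theorem and Fubini's theorem, for almost every $\zeta$ we have almost surely
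\begin{equation}\label{eq:LAP}
\sup_{j\ge1}\|K(h_\omega-\zeta-i/j)^{-1}K\|<\infty .
\end{equation}
Since $K$ has dense range, this shows that $\zeta$ is not an eigenvalue of $h_\omega$. That gives (U).

Let $f\in W_{\beta,\alpha}$, and put $g=-(V_\omega-\zeta-c^2)f\in KL^2$. By \eqref{eq:LAP}, a subsequence of $K(h_\omega-\zeta-i/j)^{-1}g$ converges weakly. Write the real part of the limit as $Kv$. Then $v\in W_{\alpha,\beta}$ and $(h_\omega-\zeta)v=g$. By \eqref{eq:pde}, $H_\omega(f+v)=f$, which gives (E). So part (B) applies.

Finally, let $\psi(t)$ be smooth, equal to $0$ for $t\le\frac13$ and to $1$ for $t\ge\frac23$. For a solution $u$, the sequence $\psi u-Pu$ has finite support. By \eqref{eq:pde}, $\gamma_\omega u$ is therefore the class of $H_\omega(\psi u)=-R(\psi''u+2\psi'\partial_tu)$. The interior elliptic estimate gives $\|\gamma_\omega u\|\le C\|u_0\|$, and Remark \ref{rem:local} yields the stated limit. The spaces $E_\lambda=F_\lambda$ do not depend on $c$, so we may let $c\to\infty$.
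\end{proof}

\end{document}
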